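\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar{d}}
\newcommand{\bdel}{\bar{\delta}}
\newcommand{\bDel}{\bar{\Delta}}
\newcommand{\bstar}{\bar{\star}}
\newcommand{\Hom}{\operatorname{Hom}}
\def\st{\stackrel{\text{def}}{=}}
\allowdisplaybreaks

\begin{document}

\title[Symmetry breaking operators on forms]
{Conformal symmetry breaking operators on differential forms as lifts of scalar
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Symmetry breaking operators, differential forms, conformal Lie
algebra, Hodge conjugation}

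\subjclass[2010]{Primary 22E46, 53A30; Secondary 35J30}

\begin{abstract}
We give a short proof of the explicit formulas and the classification of
Fischmann, Juhl and Somberg for conformal symmetry breaking differential
operators from forms on $\R^n$ to forms on a hyperplane. The basic families are
obtained from the scalar ones by a single formula which involves only the
gradient of the scalar symbol. The same expression measures the failure of
equivariance of the scalar operator composed with the exterior differential.
This reduces the classification to one two-term recurrence. No Verma modules,
harmonic polynomial forms, coupled ordinary differential equations or
hypergeometric summations are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Juhl's families of differential operators $C^\infty(\R^n) \to
C^\infty(\R^{n-1})$ are the flat models of the residue families, which govern
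the structure of Branson's $Q$-curvatures \cite{Juhl}. They respect only the
conformal symmetries of the hyperplane and are therefore called {\em symmetry
breaking operators}. Their analogs on differential forms were constructed and
classified by Fischmann, Juhl and Somberg \cite{FJS} and by Kobayashi, Kubo and
Pevzner \cite{KKP}. Here we give an elementary proof of the three main theorems
of \cite{FJS}.

Let $n \ge 2$ and let $\iota: \R^{n-1} \to \R^n$ be the inclusion of $x_n=0$.
The conformal vector fields of the Euclidean metric $g_0$ given by
$$
   \partial_j, \quad x_j\partial_l - x_l\partial_j, \quad
   E = \sum_{k=1}^n x_k\partial_k, \quad K_j = x_j E - \tfrac12 |x|^2 \partial_j
   \qquad (j,l<n)
$$
are tangent to the hyperplane and span a Lie algebra $\mathfrak g' \simeq
\mathfrak{so}(n,1)$. For $\mu \in \C$, it acts on complex-valued forms on $\R^n$
by
$$
   \pi_\mu(X) = \mathcal L_X + \mu \sigma_X, \quad \mbox{where }
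   \mathcal L_X g_0 = 2\sigma_X g_0.
$$
The same formula defines $\pi'_\mu$ on $\R^{n-1}$. Up to a common sign, these
are the actions $d\pi^{(p)}_\mu$ and $d\pi'^{(p)}_\mu$ of \cite{FJS}. A
differential operator $D: \Omega^p(\R^n) \to \Omega^q(\R^{n-1})$ is {\em
equivariant of weights $(\mu,\eta)$} if
\begin{equation}\label{inter}
   \pi'_\eta(X) D = D \pi_\mu(X) \quad \mbox{for all } X \in \mathfrak g'.
\end{equation}
We write $d$, $\delta$, $\Delta = d\delta+\delta d$ and $\star$ for the
differential, co-differential, Laplacian and Hodge star of $\R^{n-1}$. A bar
marks the corresponding operators of $\R^n$, and $i_n$ is the insertion of
$\partial_n$.

The first two theorems describe the {\em families of the first type}.

\begin{thm}\label{main-even} Let $N \in \N$, $0 \le p \le n-1$ and $\lambda \in
\C$. Put
$$
   \alpha_i^{(N)}(\lambda) = (-1)^i \frac{2^N N!}{(2N)!} \binom{N}{i}
   \prod_{k=i+1}^N (2\lambda+n-2k) \prod_{k=1}^i (2\lambda+n-2k-2N+1).
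$$
Then the operator $\Omega^p(\R^n) \to \Omega^p(\R^{n-1})$ given by
\begin{align*}
   D_{2N}^{(p\to p)}(\lambda)
   & = (\lambda+p) \sum_{i=0}^N \alpha_i^{(N)}(\lambda) (d\delta)^{N-i} \iota^* (\bd\bdel)^i \\
   & + \sum_{i=1}^{N-1} (\lambda+p-2i) \alpha_i^{(N)}(\lambda) (d\delta)^{N-i} \iota^* (\bdel\bd)^i \\
   & + (\lambda+p-2N) \sum_{i=0}^N \alpha_i^{(N)}(\lambda) (\delta d)^{N-i} \iota^* (\bdel\bd)^i
\end{align*}
is equivariant of weights $(-\lambda-p,-\lambda-p+2N)$.
\end{thm}

\begin{thm}\label{main-odd} Let $N \in \N_0$, $0 \le p \le n-1$ and $\lambda \in
\C$. Put
\begin{align*}
   \beta_i^{(N)}(\lambda) & = (-1)^i \frac{2^N N!}{(2N+1)!} \binom{N}{i}
   \prod_{k=i+1}^N (2\lambda+n-2k) \prod_{k=1}^i (2\lambda+n-2k-2N-1), \\
   \gamma_i^{(N)}(\lambda;p) & = (\lambda+p-2i) \beta_i^{(N)}(\lambda)
   - (\lambda+p-2i+1) \beta_{i-1}^{(N)}(\lambda).
\end{align*}
Then the operator $\Omega^p(\R^n) \to \Omega^p(\R^{n-1})$ given by
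\begin{align*}
   D_{2N+1}^{(p\to p)}(\lambda)
   & = (\lambda+p) \sum_{i=0}^N \beta_i^{(N)}(\lambda) (d\delta)^{N-i} d \iota^* i_n (\bd\bdel)^i \\
   & + \sum_{i=1}^N \gamma_i^{(N)}(\lambda;p) (d\delta)^{N-i} d \iota^* i_n (\bdel\bd)^i \\
   & + (\lambda+p-2N-1) \sum_{i=0}^N \beta_i^{(N)}(\lambda) (\delta d)^{N-i} \iota^* i_n \bd (\bdel\bd)^i
\end{align*}
is equivariant of weights $(-\lambda-p,-\lambda-p+2N+1)$.
\end{thm}

We add $D_0^{(p\to p)}(\lambda) = (\lambda+p)\iota^*$. The {\em families of the
second type} are the Hodge conjugates
\begin{equation}\label{second}
   D_N^{(p\to p-1)}(\lambda) = (-1)^{pn} \star D_N^{(n-p\to n-p)}(\lambda) \, \bstar,
   \quad 1 \le p \le n.
\end{equation}
In the following classification, $N$ runs through $\N_0$ and a dot stands for
$\partial/\partial\lambda$.

\begin{thm}\label{classification} Let $n \ge 3$. The space of equivariant
differential operators $\Omega^p(\R^n) \to \Omega^q(\R^{n-1})$ of weights
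$(\mu,\eta)$ is spanned by those of the following operators which have these
degrees and weights.
\begin{itemize}
\item[(1)] $D_N^{(p\to p)}(\lambda)$, with $q=p$, $\mu=-\lambda-p$, $\eta=\mu+N$.
\item[(2)] $D_N^{(p\to p-1)}(\lambda)$, with $q=p-1$, $\mu=-\lambda-p$, $\eta=\mu+N+1$.
\item[(3)] $d\dot D_N^{(0\to 0)}(N)$, with $(p,q)=(0,1)$, $\mu=-N$, $\eta=0$.
\item[(4)] $d\iota^*$, with $q=p+1$, $\mu=\eta=0$.
\item[(5)] $\delta\dot D_N^{(n\to n-1)}(N)$, with $(p,q)=(n,n-2)$, $\mu=-n-N$, $\eta=3-n$.
\item[(6)] $\delta\iota^* i_n$, with $q=p-2$, $\mu=n-2p$, $\eta=n-2p+3$.
\item[(7)] $\star D$, where $D$ is one of the operators in {\rm (1)--(6)}.
\end{itemize}
In {\rm (1)} and {\rm (2)}, a family which vanishes at $\lambda$ is to be
replaced by its derivative at $\lambda$.
\end{thm}

Two points in this formulation deserve comment. The last sentence only fixes a
normalization: a family has a zero only if $N=0$, $p=0$ or $p=n$, and the zero
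then comes from an overall linear factor. Next, the 2016 version of \cite{FJS}
also admits $n=2$ in Theorem \ref{classification}, but in that dimension the list
is incomplete. Proposition \ref{dim-two} supplies the missing operators and
proves the corrected statement.

Our proof rests on a formula for the families which is uniform in the order.
Consider Juhl's scalar operators
\begin{equation}\label{scalar}
   C_{2N}(\lambda) = \sum_{i=0}^N \alpha_i^{(N)}(\lambda) \Delta^{N-i}\bDel^i, \qquad
   C_{2N+1}(\lambda) = \partial_n \sum_{i=0}^N \beta_i^{(N)}(\lambda) \Delta^{N-i}\bDel^i,
\end{equation}
acting on the coefficients of forms on $\R^n$. We regard $C = C_N(\lambda)$ as a
polynomial in $\partial_1,\dots,\partial_n$ and write $i_{\nabla C}$ for the
insertion of its gradient. Then
\begin{equation}\label{one-line}
   D_N^{(p\to p)}(\lambda) = (\lambda+p-N)\, \iota^* C + d\, \iota^* i_{\nabla C}.
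\end{equation}
The equivariance of the right-hand side follows by differentiating the equation
for $C$ once, and the product rule expands it into the formulas of Theorems
\ref{main-even} and \ref{main-odd}. For the classification, we compose an unknown
equivariant operator $D: \Omega^p(\R^n) \to \Omega^p(\R^{n-1})$ with $d$ or $\bd$.
The result has the form $d\iota^* g$ with a scalar operator $g$, and in general
it is not equivariant. Computing its failure of equivariance in two ways
recovers $D$ from $g$ and shows that $g$ is a multiple of $C$.

The proofs in \cite{FJS} and \cite{KKP} use the $F$-method of \cite{KOSS,KP1}.
They decompose spaces of vector-valued harmonic polynomials and then solve
coupled systems of ordinary differential equations by Gegenbauer polynomials. In
\cite{FJS}, hypergeometric summations then lead to Theorems \ref{main-even} and
\ref{main-odd}. These three steps are what we avoid. Our starting point
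\eqref{defect} is the basic equation of the $F$-method, which we derive directly.
We take Hodge conjugation from both works, and the use of the full orthogonal
group from \cite{KKP}.

The closest precursors of \eqref{one-line} are the formula in \cite{KKP}, which
combines three scalar operators with shifted parameters, and Kobayashi's residue
formula \cite{K}. The latter also passes from scalar operators to forms by
commuting with coordinate functions. It deduces equivariance from the
meromorphic continuation of integral operators and does not reprove the
classification. Product formulas for the families were found in \cite{FOS}. The
only result which we quote is the first fundamental theorem of invariant theory
for the orthogonal group.

The paper is arranged as follows. Section \ref{prelim} translates equivariance
into a condition on symbols. In Section \ref{operators}, we take
\eqref{one-line} as the definition of the families, prove their equivariance and
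establish the classification. Section \ref{geometric} shows that this definition
agrees with the formulas displayed above.

\section{Preliminaries}\label{prelim}

This section reduces \eqref{inter} to the fields $K_j$ and lists the operators
which remain to be tested. Throughout, $j$ runs through $1,\dots,n-1$, and
unmarked sums over $k$ and $l$ run through $1,\dots,n$.

\subsection{Symbols and defects}\label{symbols}

We identify $dx_k$ with the basis vector $e_k$ of $\C^n$. Exterior and interior
multiplication by $v \in \C^n$ are denoted by $\eps_v$ and $i_v$. Thus
$i_v\eps_w + \eps_w i_v = \langle v,w \rangle$ for the standard bilinear form. We
abbreviate $\eps_k = \eps_{e_k}$ and $i_k = i_{e_k}$.

A differential operator $D: \Omega^p(\R^n) \to \Omega^q(\R^{n-1})$ is a finite sum
of terms $\omega \mapsto A_\alpha(x') (\partial^\alpha\omega)(x',0)$ with smooth
coefficients $A_\alpha: \R^{n-1} \to \Hom(\Lambda^p\C^n,\Lambda^q\C^{n-1})$. It
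commutes with all $\partial_j$ iff the coefficients are constant. In that case we
identify $D$ with its {\em symbol} $F(\xi) = \sum A_\alpha \xi^\alpha$, where $\xi
= \xi' + \xi_n e_n$. For instance,
$$
   \bd = \eps_\xi, \quad \bdel = -i_\xi, \quad \bDel = -|\xi|^2, \qquad
   d = \eps_{\xi'}, \quad \delta = -i_{\xi'}, \quad \Delta = -|\xi'|^2,
$$
and $\iota^*$ is the homomorphism of exterior algebras which sends $e_n$ to $0$.
We write $F_k = \partial F/\partial\xi_k$ and $\Box F = \sum_k F_{kk}$.

We call $D$ {\em admissible of order $N$} if it has constant coefficients and its
symbol is $SO(n-1)$-equivariant and homogeneous of degree $N$. Since $\pi_\mu(E) =
E+\mu+p$ on the coefficients of $p$-forms, an operator $D \ne 0$ satisfies
\eqref{inter} for the translations, the rotations and $E$ iff it is admissible of
some order $N$ and
\begin{equation}\label{weights}
   \eta+q = \mu+p+N.
\end{equation}
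The weights attached to an admissible operator will always obey \eqref{weights}.
Such an operator is equivariant iff its {\em defects}
$$
   T_j(D) \st D\pi_\mu(K_j) - \pi'_\eta(K_j) D
$$
vanish. Note that $dD$ and $D\bd$ are admissible with the same weights as $D$.

\begin{lem}\label{defect-lemma} Let $D$ be admissible with symbol $F$. Then
$T_j(D)$ has constant coefficients, and
\begin{equation}\label{defect}
   T_j(D) = (\eta+q-1) F_j - \tfrac12 \xi_j \Box F + \sum_k F_k (\eps_j i_k - \eps_k i_j).
\end{equation}
Moreover,
\begin{equation}\label{Leibniz}
   T_j(dD) = d\,T_j(D) + \eta\, \eps_j D, \qquad
   T_j(D\bd) = T_j(D)\,\bd + \mu\, D \eps_j.
\end{equation}
\end{lem}

\begin{proof} The operator $D$ intertwines $[\partial_l,K_j] = \delta_{jl}E +
x_j\partial_l - x_l\partial_j$ for $l<n$. Hence $T_j(D)$ commutes with these
$\partial_l$. Its symbol is therefore found by applying it to $e^{\langle x,\xi
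\rangle}\omega$, $\omega \in \Lambda^p\C^n$, and evaluating at the origin. There
the coefficients of $\pi'_\eta(K_j)$ vanish. From $\sigma_{K_j} = x_j$ and
\begin{equation}\label{Lie}
   \mathcal L_X = X + \sum_{k,l} (\partial_k X^l)\, \eps_k i_l
\end{equation}
we obtain
$$
   \pi_\mu(K_j) = x_j (E+\mu+p) - \tfrac12 |x|^2 \partial_j + \sum_k x_k (\eps_j i_k - \eps_k i_j).
$$
Now $D(x^\alpha e^{\langle x,\xi \rangle}\omega)(0) = \partial_\xi^\alpha
F(\xi)\,\omega$ and $\sum_k \xi_k F_{jk} = (N-1)F_j$. With \eqref{weights}, this
gives \eqref{defect}. The rules \eqref{Leibniz} hold because $d$ and $\bd$ commute
with Lie derivatives and have commutator $\eps_j$ with $x_j$.
\end{proof}

\subsection{Hodge conjugation and even operators}\label{Hodge}

By \eqref{Lie}, the operator $\pi_\mu(X)$ on $p$-forms is the sum of
$X+(\mu+p)\sigma_X$ and a pointwise infinitesimal rotation. Hence $\bstar$ and
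$\star$ intertwine the actions for which the sum of weight and form degree is the
same.

The reflection $s: x_1 \mapsto -x_1$ normalizes $\mathfrak g'$. So $D \mapsto s^* D
s^*$ is an involution on the equivariant operators of given degrees and weights.
We call $D$ {\em even} if $s^*Ds^* = D$. Both star operators anticommute with
$s^*$, which has two consequences.
\begin{itemize}
\item[(H1)] Every equivariant operator has the form $D+\star D'$, where $D$ and $D'$
are even and equivariant.
\item[(H2)] Hodge conjugation $D \mapsto \star D \bstar$ is a bijection between the
even equivariant operators of degrees $(p,q)$ and those of degrees $(n-p,n-1-q)$.
It preserves $\mu+p$ and $\eta+q$.
\end{itemize}

An {\em invariant} will mean a polynomial in $|\xi'|^2$ and $\xi_n$ which is
homogeneous in $\xi$.

\begin{lem}\label{shape} An even admissible operator $D$ vanishes unless $p-2 \le q
\le p+1$. If $q=p+1$, then $D = d\iota^* g$ with an invariant $g$. If $q=p$, then
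$$
   D = \iota^* f + d\iota^* i_V, \quad V = u\xi' + v e_n,
$$
with invariants $f$, $u$, $v$.
\end{lem}

\begin{proof} We use the following theorem \cite[Theorem 2.9.A]{Weyl}: an
$O(m)$-invariant polynomial in several vectors of $\R^m$ is a polynomial in their
scalar products.

Since $\omega = \iota^*\omega + e_n \wedge \iota^* i_n\omega$ on $\Lambda^p\C^n$,
the symbol of $D$ is a sum of terms $\xi_n^t A(\xi')\iota^*$ and $\xi_n^t
A(\xi')\iota^* i_n$. Here each $A$ is an $O(n-1)$-equivariant polynomial with
values in $\Hom(\Lambda^r\C^{n-1},\Lambda^q\C^{n-1})$, $r \in \{p,p-1\}$. By the
theorem,
$$
   \langle A(\xi')(v_1 \wedge \dots \wedge v_r), w_1 \wedge \dots \wedge w_q \rangle
$$
is a combination of products of scalar products in which every $v_a$ and every
$w_a$ occurs once. Alternation in the $v$'s kills the products which contain
$\langle v_a,v_b \rangle$ or $\langle \xi',v_a \rangle \langle \xi',v_b \rangle$,
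and likewise for the $w$'s. The other products yield, up to constants and powers
of $|\xi'|^2$, the matrix coefficients of $1$, $\eps_{\xi'}$, $i_{\xi'}$ and
$\eps_{\xi'} i_{\xi'}$. Hence $D$ is a combination, with invariant coefficients, of
the operators $d^{\,a} \iota^* (i_{\xi'})^b (i_n)^c$ with $a,b,c \in \{0,1\}$ and
$a-b-c = q-p$.
\end{proof}

\section{Conformal symmetry breaking operators}\label{operators}

We begin with operators on functions and lift them to forms. We then show that
every even equivariant operator with $q \ge p$ arises from a scalar one.

\subsection{Scalar families}

For an invariant $g$, we define the invariant $g'$ by $g_j = \xi_j g'$, and we put
$$
   L_b\, g \st (b-1) g' - \tfrac12 \Box g, \quad b \in \C.
$$
Since $\iota^* \eps_{\nabla g} = g' d\iota^*$, formula \eqref{defect} gives
\begin{equation}\label{defect-scalar}
   T_j(\iota^* g) = \xi_j (L_{\eta+p}\, g)\, \iota^* + \eps_j \iota^* i_{\nabla g} - g' d\iota^* i_j
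   \quad \mbox{on $p$-forms}.
\end{equation}
In particular, $\iota^* g$ is equivariant on functions iff $L_\eta\, g = 0$.

\begin{lem}\label{scalar-lemma} For all $N \in \N_0$ and $\lambda \in \C$, the
polynomial $C_N(\lambda)$ in \eqref{scalar} is non-zero and spans the space of
invariants $g$ of degree $N$ with $L_{N-\lambda}\, g = 0$.
\end{lem}

\begin{proof} Write $N = 2m+e$ with $e \in \{0,1\}$, and let $\rho = |\xi'|^2$,
$\bar\rho = |\xi|^2$. The monomials $\xi_n^e \rho^{m-i} \bar\rho^{\,i}$, $0 \le i \le
m$, form a basis of the invariants of degree $N$. For $h = \xi_n^e\rho^r$, we have
$\Box h = 2r(2r+n-3)\xi_n^e\rho^{r-1}$ and $\Box(\bar\rho^{\,i} h) = \bar\rho^{\,i}
\Box h + 2i(2i+n-2+2\deg h)\bar\rho^{\,i-1}h$. Together with $\rho' = \bar\rho' = 2$,
this yields
\begin{align}\label{monomial}
   -L_{N-\lambda}(\xi_n^e \rho^{m-i} \bar\rho^{\,i})
   & = (m-i)(2\lambda+n-2i-2m-2e-1)\, \xi_n^e \rho^{m-i-1} \bar\rho^{\,i} \notag \\
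   & + i(2\lambda+n-2i)\, \xi_n^e \rho^{m-i} \bar\rho^{\,i-1}.
\end{align}
So $\sum_i c_i\, \xi_n^e \rho^{m-i} \bar\rho^{\,i}$ is a solution iff
$$
   i(2\lambda+n-2i)\, c_i + (m-i+1)(2\lambda+n-2i-2m-2e+1)\, c_{i-1} = 0, \quad 1 \le i \le m.
$$
In view of $i\binom mi = (m-i+1)\binom m{i-1}$, this recurrence is satisfied by
$\alpha_i^{(m)}(\lambda)$ for $e=0$ and by $\beta_i^{(m)}(\lambda)$ for $e=1$. If
$2\lambda+n$ is not an even integer, then $c_0$ determines a solution, and $c_0 \ne
0$ for the given one. Otherwise the same is true of $c_m$.
\end{proof}

\subsection{Families of the first type}\label{type1}

Let $g$ be an invariant of degree $N$ and let $\eta = \mu+N$. On forms of any
degree, we define the {\em lift} of $g$ by
\begin{equation}\label{lift}
   \hat g \st \eta\, \iota^* g - d\iota^* i_{\nabla g} = \mu\, \iota^* g + \iota^* i_{\nabla g} \bd.
\end{equation}
The two expressions agree by Euler's relation $\bd\, i_{\nabla g} + i_{\nabla g} \bd =
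Ng$. In the present section, $D_N^{(p\to p)}(\lambda)$ denotes the right-hand side
of \eqref{one-line}. This is $-\hat g$ for $g = C_N(\lambda)$ and $\mu = -\lambda-p$,
in which case $\eta+p = N-\lambda$.

\begin{theorem}\label{existence} If $L_{\eta+p}\, g = 0$, then $\hat g$ is
equivariant of weights $(\mu,\eta)$ on $p$-forms. In particular, $D_N^{(p\to
p)}(\lambda)$ is equivariant of weights $(-\lambda-p,-\lambda-p+N)$.
\end{theorem}

\begin{proof} Put $b = \eta+p$ and $H = \iota^* i_{\nabla g}$. By
\eqref{defect-scalar} and \eqref{Leibniz},
\begin{equation}\label{step}
   T_j(\hat g) = \eta\, T_j(\iota^* g) - \eta\, \eps_j H - d\,T_j(H)
   = -\eta\, g' d\iota^* i_j - d\,T_j(H).
\end{equation}
Formula \eqref{defect} gives
$$
   T_j(H) = \iota^* \sum_k \big( (b-2) g_{jk} - \tfrac12 \xi_j \Box g_k \big) i_k
   + \iota^* \sum_{k,l} g_{kl}\, i_k (\eps_j i_l - \eps_l i_j).
$$
We differentiate the hypothesis $(b-1)g_j = \frac12 \xi_j \Box g$ with respect to
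$\xi_k$ and find that the first sum equals $\frac12 (\Box g) i_j - \sum_k g_{jk}
i_k$. By the anticommutation relations and the symmetry of $g_{kl}$, the second sum
equals $\sum_l g_{jl} i_l - (\Box g) i_j + \sum_{k,l} g_{kl} \eps_l i_k i_j$. Hence
$$
   T_j(H) = \iota^* \Big( -(b-1) g' + \sum_{k,l} g_{kl}\, \eps_l i_k \Big) i_j.
$$
The terms with $l=n$ are killed by $\iota^*$. For $l<n$, we have $g_{kl} =
\delta_{kl} g' + \xi_l (g')_k$. The second summand contributes a left factor $d$,
which disappears when we apply $d$. The first contributes $(p-1)g'$, since
$\sum_{l<n} \eps_l i_l$ counts the degree of a form on $\R^{n-1}$. Thus $d\,T_j(H) =
(p-b) g' d\iota^* i_j$, and \eqref{step} vanishes.
\end{proof}

If $N=0$ or $p=0$, then $D_N^{(p\to p)}(\lambda) = (\lambda+p-N)\iota^* C_N(\lambda)$.
The operator $\iota^* C_N(\lambda)$ is then non-zero and, by \eqref{defect-scalar},
equivariant for every $\lambda$. At $\lambda = N-p$, it is the derivative of the
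family. The next lemma shows that the other families have no zeros.

\begin{lem}\label{nonzero} Let $N \ge 1$ and $1 \le p \le n-1$. If $L_{\eta+p}\, g =
0$ and $\hat g = 0$ on $p$-forms, then $g=0$.
\end{lem}

\begin{proof} Suppose that $g \ne 0$. By \eqref{lift}, we have $\hat g \bd = \mu\,
d\iota^* g$ and $d\hat g = \eta\, d\iota^* g$. The operator $d\iota^* g$ is non-zero
on forms of degree at most $n-2$. So the first identity forces $\mu=0$. Then $\eta =
N \ne 0$, and the second forces $p=n-1$. Now $\bd$ takes values in $n$-forms, so
that $\hat g = g_n \iota^* i_n \bd$. Hence $g_n=0$, and $g$ is a multiple of $\rho^m$
with $2m=N$. But \eqref{monomial} with $\lambda = 1-n$ gives $L_{\eta+p}\,\rho^m =
m(2m+n-1)\rho^{m-1} \ne 0$, a contradiction.
\end{proof}

\subsection{Operators of the third type}\label{type3}

As in \cite{FJS}, these are the operators with $q=p+1$. The following identity is
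the basis of the whole classification.

\begin{lem}\label{key} For every invariant $g$, we have on $p$-forms
\begin{align}
   T_j(d\iota^* g) & = \eps_j\, \hat g + \xi_j (L_{\eta+p}\, g)\, d\iota^* \label{key-left} \\
   & = \hat g\, \eps_j + \xi_j (L_{\eta+p+1}\, g)\, d\iota^*. \label{key-right}
\end{align}
\end{lem}

\begin{proof} By \eqref{Leibniz}, \eqref{defect-scalar} and $d^2=0$,
$$
   T_j(d\iota^* g) = \xi_j (L_{\eta+p}\, g)\, d\iota^* - \eps_j\, d\iota^* i_{\nabla g} + \eta\, \eps_j \iota^* g.
$$
This is \eqref{key-left}. The relation $i_{\nabla g}\eps_j + \eps_j i_{\nabla g} =
\xi_j g'$ implies $\eps_j \hat g = \hat g \eps_j + \xi_j g' d\iota^*$. Since
$L_{b+1}\, g = L_b\, g + g'$, we obtain \eqref{key-right}.
\end{proof}

The two terms in \eqref{key-right} can be separated by linear algebra.

\begin{lem}\label{cancel} Let $2 \le r \le n-1$, let $G$ be a symbol on $r$-forms and
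let $h$ be a polynomial. If $G\eps_j = \xi_j h\, d\iota^*$ on $(r-1)$-forms for all
$j$, then $h=0$ and $G=0$.
\end{lem}

\begin{proof} Take $j=1$ and $\omega = e_1 \wedge \dots \wedge e_{r-1}$. Then $\eps_1
\omega = 0$, whereas $\xi' \wedge \omega \ne 0$. Hence $h=0$. Since $r \ge 2$, the
images of the $\eps_j$ span $\Lambda^r\C^n$. Hence $G=0$.
\end{proof}

\begin{theorem}\label{third} Let $n \ge 3$ and $0 \le p \le n-2$. The even
equivariant operators with $q=p+1$ are the multiples of the operators in Theorem
{\rm \ref{classification}/(3),(4)}.
\end{theorem}

\begin{proof} By Lemma \ref{shape}, we have to decide when $T_j(d\iota^* g) = 0$ for
an invariant $g \ne 0$ of degree $N = \eta-\mu$.

For $p=0$, the right-hand side of \eqref{key-left} is the $1$-form $\eta g\, e_j +
\xi_j (L_\eta\, g)\, \xi'$. As $n \ge 3$, it vanishes iff $\eta=0$ and $L_0\, g = 0$.
By Lemma \ref{scalar-lemma}, the latter means that $\iota^* g$ is a multiple of
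$\iota^* C_N(N) = \dot D_N^{(0\to 0)}(N)$.

For $p \ge 1$, we use \eqref{key-right} and Lemma \ref{cancel} with $r=p+1$. The
defects vanish iff $L_{\eta+p+1}\, g = 0$ and $\hat g = 0$ on $(p+1)$-forms. By Lemma
\ref{nonzero} and \eqref{lift}, this happens iff $g$ is constant and $\eta=0$.
\end{proof}

\subsection{Uniqueness of the families of the first type}\label{uniqueness}

\begin{theorem}\label{unique} Let $n \ge 3$ and $0 \le p \le n-1$. The even
equivariant operators with $q=p$ and given weights form a space of dimension at
most one.
\end{theorem}

\begin{proof} Let $D$ be such an operator, of order $N = \eta-\mu$. By Lemma
\ref{shape},
$$
   D = \iota^* f + d\iota^* i_V = \iota^* g - \iota^* i_V \bd, \qquad g = f + \langle \xi,V \rangle.
$$
If $N=0$, then $D$ is a multiple of $\iota^*$. If $p=0$, the claim is Lemma
\ref{scalar-lemma}. So let $N \ge 1$ and $p \ge 1$. We first prove
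\begin{align}
   L_{\eta+p}\, g = 0 \quad \mbox{and} \quad \mu D = \hat g & \qquad \mbox{if } p \ge 2, \label{source} \\
   L_{\eta+p}\, f = 0 \quad \mbox{and} \quad \eta D = \hat f & \qquad \mbox{if } p \le n-2. \label{target}
\end{align}

We have $D\bd = d\iota^* g$ on $(p-1)$-forms. Computing the defects of the left-hand
side by \eqref{Leibniz} and those of the right-hand side by \eqref{key-right}, we
find
$$
   (\mu D - \hat g)\, \eps_j = \xi_j (L_{\eta+p}\, g)\, d\iota^*.
$$
Now Lemma \ref{cancel} gives \eqref{source}. In the same way, $dD = d\iota^* f$ and
\eqref{key-left} yield
$$
   \eps_j (\eta D - \hat f) = \xi_j (L_{\eta+p}\, f)\, d\iota^*.
$$
If $\xi$ lies in the plane spanned by $e_1$ and $e_n$, then so does $\eta V + \nabla
f$. For such $\xi$, the symbol $\eta D - \hat f = d\iota^* i_{\eta V + \nabla f}$ kills
$\omega = e_2 \wedge \dots \wedge e_{p+1}$, while $d\iota^*\omega = \xi_1 e_1 \wedge
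\omega$. So the invariant $L_{\eta+p}\, f$ vanishes on that plane, and therefore
everywhere. A $p$-form on $\R^{n-1}$ which is killed by all $\eps_j$ is zero, since
$p<n-1$. This proves \eqref{target}.

If $p \ge 2$ and $\mu \ne 0$, or if $p \le n-2$ and $\eta \ne 0$, Lemma
\ref{scalar-lemma} now shows that $D$ is a multiple of $D_N^{(p\to p)}(-\mu-p)$.
Since $n \ge 3$ and $\eta-\mu = N \ne 0$, only two cases remain.

{\em The case $p=n-1$, $\mu=0$.} By \eqref{source} and Lemma \ref{nonzero}, we have
$g=0$. Thus $D = H\bd$, where $H = -\iota^* i_V$ acts on $n$-forms. By
\eqref{Leibniz}, $T_j(H)\bd = 0$. The symbol $\eps_\xi$ maps onto $\Lambda^n\C^n$ for
$\xi \ne 0$, so $H$ is equivariant. Its Hodge conjugate is an even equivariant
operator on functions. Hence $H$ lies in a fixed space of dimension at most one, and
so does $D$.

{\em The case $p=1$, $\eta=0$.} By \eqref{target} and Lemma \ref{nonzero}, we have
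$f=0$. Thus $D = dH$, where $H = \iota^* i_V$ maps $1$-forms to functions. By
\eqref{Leibniz}, $d\,T_j(H) = 0$. The symbol $\eps_{\xi'}$ is injective on $\Lambda^0$
for $\xi' \ne 0$, so $H$ is equivariant. Its Hodge conjugate has degrees $(n-1,n-1)$
and source weight $\mu+1-(n-1) = 2-n-N \ne 0$. That case has already been settled,
and we conclude as before.
\end{proof}

\subsection{Proof of Theorem \ref{classification}}

By (H1), it suffices to show that (1)--(6) span the even equivariant operators. By
Lemma \ref{shape}, only $q-p \in \{1,0,-1,-2\}$ can occur. Theorem \ref{third} treats
$q=p+1$. For $q=p$, we must have $\eta-\mu \in \N_0$ by \eqref{weights}. Section
\ref{type1} then provides the non-zero even equivariant operator (1), which spans by
Theorem \ref{unique}.

By (H2), the operators with $q=p-1$ and $q=p-2$ are the Hodge conjugates of those
with $q=p$ and $q=p+1$. In view of \eqref{second}, $\star\, d = \pm\delta\, \star$ and
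$\star\, \iota^* \bstar = \pm\iota^* i_n$, conjugation turns (1), (3), (4) into (2),
(5), (6), up to sign. The weights are as stated because $\mu+p$ and $\eta+q$ are
preserved. \hfill $\square$

\subsection{The case $n=2$}

On the line, the Leibniz rule gives the classical identity of Bol,
$$
   \partial_1^{2b-1} \big( \tfrac12 x_1^2 \partial_1 + (1-b) x_1 \big)
   = \big( \tfrac12 x_1^2 \partial_1 + b x_1 \big) \partial_1^{2b-1}, \quad b \in \N.
$$
Hence, if $n=2$ and $D$ is equivariant with $\eta+q = 1-b$, then $\partial_1^{2b-1} D$
is equivariant with $\eta+q = b$. We call it a {\em Bol derivative} of $D$. For
example, $\partial_1^3 \iota^*$ is equivariant of weights $(-1,2)$ on functions. The
only operator with these data in the list of Theorem \ref{classification} is
$D_3^{(0\to 0)}(1)$, which is divisible by $\partial_2$. So the list must be enlarged.
This is the jump of multiplicities for Rankin--Cohen operators found by Kobayashi and
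Pevzner \cite{KP2} and pointed out in \cite{KKP}.

\begin{prop}\label{dim-two} For $n=2$, the equivariant operators are spanned by the
operators in Theorem {\rm \ref{classification}/(1),(2)}, their compositions with
$\star$, and the Bol derivatives of all these.
\end{prop}

\begin{proof} Using the star operators, we may assume that $q=p \in \{0,1\}$. Put $b =
\eta+p = N-\lambda$. The space $\Lambda^p\C^2$ is a sum of $p+1$ eigenlines of $\eps_1
i_2 - \eps_2 i_1$, with eigenvalues $\sqrt{-1}\,t$, $t = \pm p$. In the variables $z,w
= \xi_1 \pm \sqrt{-1}\,\xi_2$, the vanishing of \eqref{defect} on such a line reads
$$
   zF_{zz} + wF_{ww} - (\lambda+t) F_z - (\lambda-t) F_w = 0.
$$
For $F = \sum_{r=0}^N c_r z^r w^{N-r}/(r!\,(N-r)!)$, this means
$$
   (r-\lambda-t)\, c_{r+1} + (b-1+t-r)\, c_r = 0, \quad 0 \le r \le N-1.
$$
Solving upwards shows that there are at most two independent solutions. There is at
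most one if either coefficient has no zero in this range. The same holds if both have
a zero and $\lambda+t < b-1+t$, for then $c_{\lambda+t+1}$ determines all $c_r$. So two
solutions require integers $0 \le b-1+t \le \lambda+t \le N-1$, and hence
\begin{equation}\label{jump}
   b \in \N, \quad b \ge p+1, \quad N \ge 2b-1.
\end{equation}
Thus the equivariant operators form a space of dimension at most $2(p+1)$, and at most
$p+1$ if \eqref{jump} fails.

Let $D$ be the non-zero operator in (1). For $p=1$, we also take $D\bstar$. Up to sign,
it is the composition of (2) with $\star$, and it is not even. This gives $p+1$
independent operators. If \eqref{jump} holds, the Bol derivatives of the corresponding
operators of order $N-2b+1$ are $p+1$ independent operators whose symbols vanish at
$\xi_1=0$. On the other hand, the symbol of $D$ at $\xi_1=0$ is a non-zero multiple of
$\xi_2^N \iota^*$. Indeed, $2\lambda+n$ is an even integer, so that $c_m \ne 0$ in the
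proof of Lemma \ref{scalar-lemma}, and $\eta = b-1 \ne 0$ if $p=1$. As $\iota^*$ and
$\iota^*\bstar$ are independent on $1$-forms, we have found $2(p+1)$ independent
operators.
\end{proof}

\section{Geometric formulas}\label{geometric}

It remains to rewrite \eqref{one-line} in terms of $d$, $\delta$, $\bd$ and $\bdel$.
Together with Theorem \ref{existence}, this will prove Theorems \ref{main-even} and
\ref{main-odd} for all $n \ge 2$.

\subsection{Preparations}

Let the order be $2N+e$ with $N \ge 1$ and $e \in \{0,1\}$. Put $S = \iota^*\partial_n^e$
and $\nu = \lambda+p-e$, and note that $dS = S\bd$. The map $g \mapsto i_{\nabla g}$ is a
derivation which sends $\Delta$, $\bDel$, $\partial_n$ to $2\delta$, $2\bdel$, $i_n$.
Hence the monomial $\partial_n^e \Delta^{N-i} \bDel^i$ in \eqref{scalar} contributes to
\eqref{one-line} the operator
\begin{equation}\label{contribution}
   R_i + e\, \Delta^{N-i} d\iota^* i_n \bDel^i,
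\end{equation}
where
$$
   R_i = (\nu-2N) \Delta^{N-i} S \bDel^i + 2(N-i) (d\delta)^{N-i} S \bDel^i
   + 2i\, \Delta^{N-i} S (\bd\bdel)^i.
$$
We insert $\Delta^r = (d\delta)^r + (\delta d)^r$, $r \ge 1$, and its analog for $\bDel$.
Because $dS\bd = 0$, the result is
\begin{align}\label{R}
   R_i & = \nu\, (d\delta)^{N-i} S (\bd\bdel)^i + (\nu-2i) (d\delta)^{N-i} S (\bdel\bd)^i \notag \\
   & + (\nu-2N) (\delta d)^{N-i} S (\bdel\bd)^i,
\end{align}
with the second term omitted for $i=0$ and $i=N$.

\subsection{Even-order families}

For $e=0$, we multiply \eqref{R} by $\alpha_i^{(N)}(\lambda)$ and sum over $i$. This gives
the formula in Theorem \ref{main-even}, which is thereby proved. \hfill $\square$

\subsection{Odd-order families}

For $e=1$, Cartan's formula gives $S = A+B$ with $A = d\iota^* i_n$ and $B = \iota^* i_n
\bd$. In order one, \eqref{one-line} thus equals $(\lambda+p)A + (\lambda+p-1)B$, as
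claimed. Now let $N \ge 1$. We have $dA=0$ and $B\bd=0$, and $\delta\iota^* i_n = -\iota^*
i_n\bdel$ implies $d\delta B = -A\bdel\bd$. Put
$$
   U_i = (d\delta)^{N-i} A (\bd\bdel)^i, \quad W_i = (\delta d)^{N-i} B (\bdel\bd)^i
   \qquad (0 \le i \le N)
$$
and
$$
   Y_i = (d\delta)^{N-i} A (\bdel\bd)^i \quad (1 \le i \le N), \qquad Y_0 = Y_{N+1} = 0.
$$
For $0<i<N$, the three operators in \eqref{R} are $U_i$, $Y_i - Y_{i+1}$ and $W_i$. The two
operators for $i=0$ are $U_0 - Y_1$ and $W_0$, and those for $i=N$ are $U_N$ and $Y_N +
W_N$. In every case,
$$
   R_i = \nu\, U_i + (\nu-2i)(Y_i - Y_{i+1}) + (\nu-2N) W_i.
$$
The second term of \eqref{contribution} is $U_i + Y_i$. Since $\nu = \lambda+p-1$, the
operator \eqref{contribution} equals
$$
   (\lambda+p) U_i + (\lambda+p-2i) Y_i - (\lambda+p-2i-1) Y_{i+1} + (\lambda+p-2N-1) W_i.
$$
We multiply by $\beta_i^{(N)}(\lambda)$ and sum over $i$. The coefficient of $Y_i$ becomes
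$\gamma_i^{(N)}(\lambda;p)$, and Theorem \ref{main-odd} follows. \hfill $\square$

\end{document}
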